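\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{df-no-num}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\BS}{{\rm BS}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Het}{{\rm H}^{\bullet}}
\newcommand{\Inv}{{\rm Inv}^{\bullet}}
\newcommand{\Spec}{{\rm Spec}}

\begin{document}
\title[A short computation of $\Inv(\Hcal_g)$]{A short computation of the cohomological invariants of hyperelliptic curves of even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

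\begin{abstract}
We give a short proof of Di Lorenzo and Pirisi's description of the ring of mod $2$ cohomological invariants of $\Hcal_g$, for $g$ even, over any field of characteristic different from $2$. The key point is that symmetric functions vanish to even order along the diagonals, which forces an invariant of a binary form to depend only on its \'etale algebra and its leading coefficient. No Chow groups with coefficients are used. We also correct one of the product formulas when $-1$ is not a square.
\end{abstract}
\maketitle

\section*{Introduction}

Cohomological invariants attach Galois cohomology classes to algebraic objects over fields. The theory for torsors is developed in \cite{GMS}, and Pirisi \cite{PirStack} carried it over to algebraic stacks. Fix a field $k$ of characteristic different from $2$, and for $K/k$ put $\Het(K)=\bigoplus_i {\rm H}^i(K,\ZZ/2\ZZ)$. A Henselian discrete valuation ring $R\supset k$, with residue field $\kappa$ and fraction field $F$, gives a ring homomorphism
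\[ j_R:\Het(\kappa)\simeq \Het_{\textnormal{\'et}}(R,\ZZ/2\ZZ)\longrightarrow\Het(F). \]

\begin{df-no-num}[{\cite[Def.~2.2]{PirStack}}]
A cohomological invariant of an algebraic stack $\Xcal$ over $k$ assigns to every isomorphism class $\xi$ in $\Xcal(K)$ an element $a(\xi)\in\Het(K)$, naturally in $K/k$, and is continuous: $a(\xi_F)=j_R(a(\xi_\kappa))$ for every $R$ as above and every $\xi\in\Xcal(R)$.
\end{df-no-num}

These invariants form an $\Het(k)$-algebra $\Inv(\Xcal)$. For the stack $\Hcal_g$ of smooth hyperelliptic curves of even genus, Pirisi \cite{PirEven} found its additive structure when $k$ is algebraically closed. Di Lorenzo and Pirisi \cite[Thm.~4.1]{DLP} then proved that over any $k$ it has a basis
\[ 1,\alpha_1,\dots,\alpha_{g+1},\beta_{g+2}, \]
where the $\alpha_i$ are the Stiefel--Whitney classes of the \'etale algebra of Weierstrass points, and they described the products. In \cite{DLPBr} they extended the additive statement to torsion cycle modules.

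All three computations use equivariant Chow groups with coefficients. In \cite{DLP}, the proof that there are no further invariants first treats the projective space of binary forms, by induction along a stratification of the discriminant. It then determines the kernel of a first Chern class, with values in a Chow group of codimension one, by a second induction.

This note gives a direct proof of that result (Theorem \ref{thm:main}). A point of $\Hcal_g$ is represented by a binary form $f$. If $c=f(1,0)\neq 0$, then $f=c\cdot{\rm N}_{E/K}(x-\theta y)$, where $\theta$ is a generator of the Weierstrass algebra $E$. There are three steps.
\begin{itemize}
\item Fix $E$ and $c$, and let $\theta$ move in the affine space underlying $E$. The coefficients of $f$ are symmetric in the conjugates of $\theta$, so the map $\theta\mapsto f$ has even ramification index where two conjugates collide. A mod $2$ invariant therefore has no residues on this affine space, and does not depend on $\theta$. It follows that it has the form $P(E)+\{c\}Q(E)$ (Section \ref{sec:reduction}).
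\item The choice $P=0$, $Q=\alpha_{g+1}$ does define an invariant, namely $\beta_{g+2}$ (Section \ref{sec:beta}).
\item Moving one Weierstrass point to infinity shows that $Q$ is always a multiple of $\alpha_{g+1}$ (Section \ref{sec:ring}).
\end{itemize}

We use Arsie and Vistoli's presentation of $\Hcal_g$, the basic properties of residues, and Serre's description of the invariants of \'etale algebras. All three are also used in \cite{DLP}. Serre's theorem has a short proof, which we recall in Appendix \ref{app:Serre} so that the whole argument can be read in one place. One product formula in Theorem \ref{thm:main} differs from the one stated in \cite{DLP}, which holds only when $-1$ is a square in $k$; see Remark \ref{rmk:correction}.

The first step is the main new ingredient, and together with the third it replaces both inductions. The generators are those of \cite{DLP}. In particular, the formula for $\beta_{g+2}$ and the reason why it is unramified come from \cite[Sec.~3.2]{DLP}; we only avoid the descent along a smooth-Nisnevich cover. Showing that a class is constant by checking its residues on an affine space is Serre's method in \cite{GMS}. The fact that ramification of order two kills mod $2$ residues also underlies the root stack formula of \cite{DLPRoot}, where it serves to extend the already computed invariants of $\Hcal_g$ to a compactification.

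\subsection*{Notation}
Throughout, $g\geq 2$ is even and $n=2g+2$. All fields contain $k$, and $t,t_i,z$ are indeterminates. Subscripts denote extension of scalars, and are omitted on cohomology classes when the field is clear. The class of $c\in K^*$ in ${\rm H}^1(K,\ZZ/2\ZZ)=K^*/(K^*)^2$ is $\{c\}$. The ring $\Het(K)$ is commutative, and $\{c\}^2=\{-1\}\{c\}$. For $r,s\geq 0$, we let $m(r,s)$ be the sum of the powers of $2$ that occur in the binary expansions of both $r$ and $s$.

\section{Preliminaries}

\subsection{Hyperelliptic curves and binary forms}

Let $X\subset\bA^{n+1}$ be the open subscheme of binary forms $f(x,y)$ of degree $n$ with nonzero discriminant.

\begin{thm}[{\cite[Cor.~4.7]{AV}}]
We have $\Hcal_g\simeq[X/\GL_2]$, for the action $A\cdot f=\det(A)^g\, f\circ A^{-1}$.
\end{thm}

Since $\GL_2$-torsors over local rings are trivial, every point of $\Hcal_g$ over a local ring comes from $X$, and the isomorphism classes in $\Hcal_g(K)$ are the $\GL_2(K)$-orbits in $X(K)$. We thus view invariants of $\Hcal_g$ as functions of $f$. A scalar matrix $\lambda$ acts by $\lambda^{-2}$, so multiplying $f$ by a nonzero square does not change its orbit.

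The zero locus of $f$ in $\PP^1_K$ is the spectrum of an \'etale algebra $E_f$ of degree $n$, the \emph{Weierstrass algebra}. This construction defines a morphism from $\Hcal_g$ to the stack $\BS_n$ of \'etale algebras of degree $n$.

\subsection{Residues}

Let $v$ be a discrete valuation on a field $F$, trivial on $k$, with valuation ring $R$, uniformizer $\pi$ and residue field $\kappa$. Let $\partial_v:\Het(F)\to\Het(\kappa)$ be the residue map. We use the following standard facts.
\begin{itemize}
\item[(R1)] If $R$ is Henselian, every element of $\Het(F)$ is uniquely of the form $j_R(b)+\{\pi\}j_R(b')$, and its residue is $b'$. The map $j_R$ is functorial for local homomorphisms, sends $\{\bar u\}$ to $\{u\}$ for $u\in R^*$, and sends $b_\kappa$ to $b_F$ if $b$ is a class over a subfield of $R$ \cite[\S7]{GMS}.
\item[(R2)] If $F_0\subset F$ is a subfield and $v(F_0^*)=e\ZZ$ with $e>0$, then $\partial_v(b_F)=e\cdot(\partial_{v/e}\,b)_\kappa$ for $b\in\Het(F_0)$. In particular, residues can be computed after completion \cite[\S8]{GMS}.
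\item[(R3)] The map $\Het(K)\to\Het(K(t_1,\dots,t_N))$ is injective. Its image consists of the classes with zero residue along every irreducible hypersurface of $\bA^N_K$ \cite[Thm.~10.1]{GMS}.
\item[(R4)] Every natural transformation $L^*/(L^*)^2\to\Het(L)$ on the extensions $L$ of $K$ is given by $c\mapsto b+\{c\}b'$ for unique $b,b'\in\Het(K)$ \cite[16.2]{GMS}.
\end{itemize}
If $v$ is trivial on a subfield $K$, then (R1) and (R2) give
\begin{equation}\label{eq:res}
\partial_v\bigl(b+\{h\}b'\bigr)=v(h)\,b'_\kappa \qquad\text{for } b,b'\in\Het(K),\ h\in F^*.
\end{equation}

\begin{lm}\label{lm:constant}
Let $U\subset\bA^N_K$ be a nonempty open subscheme, and let $a$ be an invariant of $U$ over the base field $K$. Suppose that the value of $a$ at the generic point has zero residue along every irreducible hypersurface disjoint from $U$. Then there is a unique $b\in\Het(K)$ such that $a(p)=b_L$ for all $L/K$ and all $p\in U(L)$.
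\end{lm}
\begin{proof}
The residues along the hypersurfaces that meet $U$ vanish too, by continuity applied to the completed local rings. By (R3), the generic value comes from a unique $b\in\Het(K)$.

Given $p\in U(L)$, put $\kappa=L(t_1,\dots,t_N)$ and $R=\kappa[[z]]$. The point $p+z(t_1,\dots,t_N)\in U(R)$ reduces to $p$, and its coordinates are algebraically independent over $K$. Continuity gives $j_R(a(p)_\kappa)=b_{\kappa((z))}=j_R(b_\kappa)$. Hence $a(p)=b_L$ by (R1) and (R3).
\end{proof}

\subsection{\'Etale algebras}\label{sec:etale}

Let $E/K$ be \'etale of degree $d$. For $\theta\in E$ we write
\[ f_\theta(x,y)={\rm N}_{E/K}(x-\theta y) \]
for the homogenized characteristic polynomial. The element $\theta$ generates $E$ exactly when the discriminant $\delta$ of $f_\theta$ is nonzero. So the generators form a nonempty open subscheme $U_E$ of the affine space $\bA(E)\simeq\bA^d_K$, and $E$ acquires a generator over the infinite field $K(t)$. By (R3), \emph{an invariant of \'etale algebras that vanishes on the algebras having a generator is zero.}

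Diagonalize the trace form ${\rm Tr}_{E/K}(u^2)$ as $\langle c_1,\dots,c_d\rangle$. The Stiefel--Whitney class $w_i(E)$ is the part of degree $i$ of $\prod_j(1+\{c_j\})$. Like the Stiefel--Whitney classes of any quadratic form, these satisfy
\begin{equation}\label{eq:SW}
w_r\cdot w_s=\{-1\}^{m(r,s)}\,w_{r+s-m(r,s)}
\end{equation}
by \cite[Rmk.~17.4]{GMS}. Every natural transformation from \'etale algebras of degree $d$ to $\Het$ is continuous \cite[Thm.~11.1]{GMS}, so it belongs to $\Inv(\BS_d)$.

\begin{thm}[Serre, {\cite[\S25]{GMS}}]\label{thm:Serre}
Put $\rho=\lfloor d/2\rfloor$. The $\Het(k)$-module $\Inv(\BS_d)$ is free with basis $w_0=1,w_1,\dots,w_\rho$. Moreover $w_{\rho+1}=\rho\{2\}w_\rho$, and $w_i=0$ for $i>\rho+1$.
\end{thm}

\begin{lm}\label{lm:top}
An invariant $Q\in\Inv(\BS_n)$ vanishes on all algebras of the form $K\times E'$ if and only if $Q\in\Het(k)\cdot w_{g+1}$.
\end{lm}
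\begin{proof}
Write $Q=\sum_{i=0}^{g+1}\mu_iw_i$, and note that $w_i(K\times E')=w_i(E')$. Apply Theorem \ref{thm:Serre} in degree $2g+1$, where $\rho=g$ is even. It says that $w_{g+1}(E')=0$, and that $w_0,\dots,w_g$ are linearly independent as invariants of $E'$.
\end{proof}

For every $i\geq 0$ we define $\alpha_i\in\Inv(\Hcal_g)$ by $\alpha_i(f)=w_i(E_f)$.

\section{Reduction to the Weierstrass algebra}\label{sec:reduction}

In this Section we fix $a\in\Inv(\Hcal_g)$. The next Lemma is the heart of the proof.

\begin{lm}\label{lm:key}
Let $E/K$ be \'etale of degree $n$ and let $c\in K^*$. There is a unique $\bar a(E,c)\in\Het(K)$ such that
\[ a(cf_\theta)=\bar a(E,c)_L \]
for every $L/K$ and every generator $\theta$ of $E_L$.
\end{lm}
\begin{proof}
The morphism $U_E\to X$, $\theta\mapsto cf_\theta$, pulls $a$ back to an invariant of $U_E$. We check that Lemma \ref{lm:constant} applies to it.

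Let $F$ be the function field of $\bA(E)$, let $\theta\in E_F$ be the generic element, and let $F_0\subset F$ be generated over $K$ by the coefficients of $f_\theta$. The generic value $a(cf_\theta)$ comes from $\Het(F_0)$. Let $\pi$ be an irreducible factor of the polynomial $\delta$ on $\bA(E)$, and let $v$ be the corresponding valuation of $F$. It is nontrivial on $F_0$, as $\delta\in F_0$. By (R2), it suffices to show that $v(F_0^*)\subset 2\ZZ$.

Over a separable closure $K_s$, an isomorphism $E_{K_s}\simeq K_s^n$ gives coordinates $\theta_1,\dots,\theta_n$ in which
\[ f_\theta=\prod_i(x-\theta_iy),\qquad \delta=\prod_{i<j}(\theta_i-\theta_j)^2. \]
As $K_s/K$ is separable, $\pi$ stays square-free over $K_s$, so some $\ell=\theta_i-\theta_j$ divides it exactly once. Polynomials over $K$ that are prime to $\pi$ stay prime to it over $K_s$. Hence $v$ is the restriction to $F$ of the order of vanishing along $\ell$.

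Write $h\in F_0^*$ as $h=\ell^{v(h)}u$, with $u$ a unit along $\ell=0$. The transposition $\sigma$ of $\theta_i$ and $\theta_j$ fixes the symmetric function $h$ and sends $\ell$ to $-\ell$, so $\sigma(u)=(-1)^{v(h)}u$. But $\sigma$ is the identity on the hyperplane $\ell=0$, so $u$ and $\sigma(u)$ have the same nonzero restriction to it. The characteristic is not $2$, so $v(h)$ is even.
\end{proof}

\begin{prop}\label{prop:PQ}
There are $P,Q\in\Inv(\BS_n)$ such that, for every $K$ and every $f\in X(K)$,
\begin{equation}\label{eq:PQ}
a(f)=P(E_f)+\{f(1,t)\}\,Q(E_f)\qquad\text{in }\Het(K(t)).
\end{equation}
\end{prop}
\begin{proof}
The class $\bar a(E,c)$ depends only on the isomorphism class of $E$ and the square class of $c$, and it commutes with any field extension $K'/K$. Indeed, by (R3) we may check this over $K'(t)$, where $E$ has a generator $\theta$ and $\bar a(E,c)=a(cf_\theta)$.

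For fixed $E/K$, (R4) now gives unique $P(E),Q(E)\in\Het(K)$ such that
\[ \bar a(E_L,c)=P(E)+\{c\}Q(E)\qquad\text{for all } L/K,\ c\in L^*. \]
By uniqueness, $P$ and $Q$ are natural in $E$, so they lie in $\Inv(\BS_n)$.

If $f(1,0)\neq0$, then $E_f=K[x]/(f(x,1))$ and $f=f(1,0)f_\theta$, where $\theta$ is the class of $x$. In this case
\[ a(f)=P(E_f)+\{f(1,0)\}\,Q(E_f). \]
For an arbitrary $f$, apply this formula to $f(x,y+tx)$. This form lies in the $\GL_2(K(t))$-orbit of $f$, and its value at $(1,0)$ is $f(1,t)\neq0$.
\end{proof}

\section{The invariant of degree $g+2$}\label{sec:beta}

We now construct the remaining generator of \cite{DLP}, one curve at a time.

\begin{prop}\label{prop:beta}
There is a unique $\beta_{g+2}\in\Inv(\Hcal_g)$ such that
\begin{equation}\label{eq:beta}
\beta_{g+2}(f)=\{f(p)\}\,\alpha_{g+1}(f)
\end{equation}
for every $K$, every $f\in X(K)$ and every $p\in K^2$ with $f(p)\neq0$.
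\end{prop}
\begin{proof}
Fix $f\in X(K)$. As a function of $p$, the right-hand side of \eqref{eq:beta} is an invariant of the open subscheme $\{f\neq0\}\subset\bA^2_K$. Let $\kappa$ be the function field of a component of $\{f=0\}$. By \eqref{eq:res}, the residue of the generic value along this component is $w_{g+1}(E_f\otimes\kappa)$. Since $f$ has a zero in $\PP^1(\kappa)$, the algebra $E_f\otimes\kappa$ has a factor $\kappa$, and the residue vanishes by Lemma \ref{lm:top}. Lemma \ref{lm:constant} gives a unique $\beta_{g+2}(f)\in\Het(K)$ that satisfies \eqref{eq:beta} over all extensions of $K$.

This class commutes with any extension $K'/K$, as we see from (R3) by taking $p=(1,t)$ over $K'(t)$. In the same way it is constant on $\GL_2(K)$-orbits, because $(A\cdot f)(Ap)=\det(A)^gf(p)$ and $g$ is even.

It remains to check continuity. Let $R$ be a Henselian discrete valuation ring with uniformizer $\pi$, residue field $\kappa$ and fraction field $F$, and let $f\in X(R)$. Let $R'$ be the completion of $R[t]_{(\pi)}$ and $F'$ its fraction field. The ring $R'$ has uniformizer $\pi$ and residue field $\kappa(t)$, so $\Het(F)\to\Het(F')$ is injective by (R1) and (R3). As $f(1,t)$ is a unit of $R'$ and $\alpha_{g+1}$ is continuous, in $\Het(F')$ we have
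\begin{align*}
\beta_{g+2}(f_F)&=\{f(1,t)\}\,\alpha_{g+1}(f_F)\\
&=j_{R'}\bigl(\{f_\kappa(1,t)\}\,\alpha_{g+1}(f_\kappa)\bigr)=j_R\bigl(\beta_{g+2}(f_\kappa)\bigr).\qedhere
\end{align*}
\end{proof}

\section{The ring $\Inv(\Hcal_g)$}\label{sec:ring}

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic different from $2$, and let $g\geq2$ be even. Then $\Inv(\Hcal_g)$ is a free $\Het(k)$-module with basis
\[ 1,\alpha_1,\dots,\alpha_{g+1},\beta_{g+2}. \]
We have $\alpha_{g+2}=\{2\}\alpha_{g+1}$ and $\alpha_i=0$ for $i>g+2$, and the products are as follows:
\begin{enumerate}
\item $\alpha_r\cdot\alpha_s=\{-1\}^{m(r,s)}\alpha_{r+s-m(r,s)}$;
\item $\alpha_i\cdot\beta_{g+2}=0$ if $m(i,g+1)\neq i$;
\item $\alpha_i\cdot\beta_{g+2}=\{-1\}^i\beta_{g+2}$ if $m(i,g+1)=i$, in particular if $i=g+1$;
\item $\beta_{g+2}\cdot\beta_{g+2}=\{-1\}^{g+2}\beta_{g+2}$.
\end{enumerate}
\end{thm}
\begin{proof}
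By (R3), identities between values of invariants at $f\in X(K)$ can be checked in $\Het(K(t))$. There we have
\begin{equation}\label{eq:betat}
\beta_{g+2}(f)=\{f(1,t)\}\,\alpha_{g+1}(f).
\end{equation}

\emph{Generation.} Let $a\in\Inv(\Hcal_g)$, and take $P,Q$ as in Proposition \ref{prop:PQ}. Let $E'/K$ be \'etale of degree $n-1$ with a generator $\theta$, and put $f=y f_\theta$. Since $f_\theta(1,0)=1$, the form $f$ lies in $X(K)$, its algebra is $K\times E'$, and $f(1,t)$ has a simple zero at $t=0$. The left-hand side of \eqref{eq:PQ} comes from $\Het(K)$, so taking residues at $t=0$ gives
\[ Q(K\times E')=0. \]
By Subsection \ref{sec:etale} this holds for all $E'$, with or without a generator. Lemma \ref{lm:top} gives $Q=\mu w_{g+1}$, and Theorem \ref{thm:Serre} gives $P=\sum_{i=0}^{g+1}\lambda_iw_i$, with $\mu,\lambda_i\in\Het(k)$. Comparing \eqref{eq:PQ} and \eqref{eq:betat}, we obtain
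\[ a=\sum_{i=0}^{g+1}\lambda_i\alpha_i+\mu\beta_{g+2}. \]

\emph{Independence.} Suppose that such a combination is zero. Let $E/K$ be \'etale of degree $n$ with a generator $\theta$. Evaluating at $tf_\theta\in X(K(t))$, and using \eqref{eq:beta} with $p=(1,0)$, we find
\[ \sum_i\lambda_iw_i(E)+\{t\}\,\mu w_{g+1}(E)=0. \]
The residue at $t=0$ gives $\mu w_{g+1}(E)=0$, and then $\sum_i\lambda_iw_i(E)=0$. By Subsection \ref{sec:etale} both identities hold for all $E$, so all the coefficients vanish by Theorem \ref{thm:Serre}.

\emph{Products.} The values of $\alpha_i$ for $i\geq g+2$ are given by Theorem \ref{thm:Serre}, as $\rho=g+1$ is odd, and (1) is \eqref{eq:SW}. Put $m=m(i,g+1)$. By (1) and \eqref{eq:betat},
\[ (\alpha_i\cdot\beta_{g+2})(f)=\{-1\}^m\{f(1,t)\}\,\alpha_{g+1+i-m}(f). \]
If $m=i$, this is (3). Otherwise $i-m$ is positive, and it is even because $g+1$ is odd. The index on the right is then at least $g+3$, which gives (2). Finally, (4) follows by squaring \eqref{eq:betat}, since $\{f(1,t)\}^2=\{-1\}\{f(1,t)\}$ and $\alpha_{g+1}^2=\{-1\}^{g+1}\alpha_{g+1}$.
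\end{proof}

\begin{rmk}\label{rmk:correction}
In \cite[Thm.~4.1]{DLP} it is stated that $\alpha_i\cdot\beta_{g+2}=0$ whenever $i\neq g+1$. For $i>0$ this agrees with Theorem \ref{thm:main} if $-1$ is a square in $k$. Otherwise it fails, because $\alpha_1\cdot\beta_{g+2}=\{-1\}\beta_{g+2}\neq0$. The argument given there uses the inequality $m(i,g+1)<i$, which does not hold for $i=1$.

For a direct check, take $k=\mathbb{R}$ and $f=-\prod_{j=1}^{g+1}(x^2+jy^2)$. Then $E_f=\mathbb{C}^{g+1}$ has total Stiefel--Whitney class $(1+\{-1\})^{g+1}$. So $\alpha_1(f)=\{-1\}$ and $\beta_{g+2}(f)=\{-1\}^{g+2}$, and their product is nonzero in $\Het(\mathbb{R})$.
\end{rmk}

\appendix
\section{Invariants of \'etale algebras}\label{app:Serre}

We recall Serre's argument \cite[\S\S24--25]{GMS}, in the language of Lemma \ref{lm:constant}.

\begin{proof}[Proof of Theorem \ref{thm:Serre}]
For $c_1,\dots,c_\rho\in K^*$, let $E(c_1,\dots,c_\rho)$ be the product of the algebras $K[x]/(x^2-c_i)$, with one more factor $K$ if $d$ is odd. We first show that an invariant $P\in\Inv(\BS_d)$ vanishing on all these algebras is zero. We use induction on $d$, over all base fields at once. The cases $d\leq1$ are trivial.

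Let $d\geq2$. For a quadratic \'etale algebra $A/K$, the inductive hypothesis applies to $E'\mapsto P(A\times E')$ over the base field $K$. So $P$ vanishes on every algebra with a direct factor of degree two.

Consider the invariant $\chi\mapsto P(K[x]/(\chi))$ of the open subscheme of $\bA^d_k$ formed by the separable monic polynomials of degree $d$. The complement is the image of the map $(\tau,h)\mapsto(x-\tau)^2h$, with $h$ monic of degree $d-2$. It is therefore an irreducible hypersurface, and at its generic point $\chi$ has one double root $\tau$ and no other multiple root. This root lies in the residue field, because $\gcd(\chi,\chi')=x-\tau$. By Hensel's lemma, the generic polynomial acquires a quadratic factor over the completion along this hypersurface. The generic value of our invariant vanishes over that completion, so its residue is zero. By Lemma \ref{lm:constant} the invariant is constant, and evaluating it at a split polynomial over $k(t)$ shows that it is zero. Thus $P$ vanishes on the algebras having a generator, and $P=0$.

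Now let $P$ be any invariant. By repeated use of (R4), the function $P(E(c_1,\dots,c_\rho))$ is uniquely an $\Het(k)$-linear combination of the products $\prod_{i\in I}\{c_i\}$, for $I\subset\{1,\dots,\rho\}$. It is symmetric in the $c_i$. So $\Inv(\BS_d)$ embeds in the free module on the elementary symmetric functions $e_0,\dots,e_\rho$ of the classes $\{c_i\}$. Put $e_i=0$ for all other $i$.

The trace form of $K[x]/(x^2-c)$ is $\langle2,2c\rangle$, and $\{2\}^2=\{2\}\{1-2\}=0$. The total Stiefel--Whitney class of $E(c_1,\dots,c_\rho)$ is therefore
\[ \prod_{i=1}^{\rho}\bigl(1+(1+\{2\})\{c_i\}\bigr)=\sum_{i=0}^{\rho}(1+i\{2\})\,e_i. \]
Hence $w_i$ maps to $e_i+(i-1)\{2\}e_{i-1}$. For $0\leq i\leq\rho$ these elements form a basis of the free module, so $w_0,\dots,w_\rho$ is a basis of $\Inv(\BS_d)$. The same formula gives $w_{\rho+1}=\rho\{2\}w_\rho$, and $w_i=0$ for $i>\rho+1$.
\end{proof}

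\end{document}
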